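\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}_0^-}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of bubbling with $L^1$-type deviations]{A short geometric proof of quantitative bubbling for Alexandrov's Soap Bubble Theorem with $L^1$-type deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
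Poggesi proved that a bounded $C^2$ open set $\Om\subset\RR^N$ is quantitatively close to a union of disjoint balls of nearly equal radii when the deviation
$$
\de=\int_{\pa\Om}(H_0-H)^+\,dS_x,\qquad H_0=\frac{|\pa\Om|}{N|\Om|},
$$
of its mean curvature $H$ is small. We give a short proof of this theorem that involves no partial differential equation. It relies on the area formula for the normal map and on elementary properties of distance functions. The argument also strengthens the statement: all the estimates hold with the larger exponent $1/(2N)$, the balls have a common radius, and a bound on the volume replaces the bound on the diameter.
\end{abstract}

\maketitle

\section{Introduction}

By Alexandrov's Soap Bubble Theorem \cite{Al}, spheres are the only closed, connected, embedded hypersurfaces of $\RR^N$ with constant mean curvature. If the mean curvature is only close to a constant, the hypersurface may instead resemble several spheres of equal radii joined by thin necks. This is known as \emph{bubbling}. Under hypotheses that rule it out, sharp estimates of closeness to one sphere are available; see \cite{CV,FZ} and the account in \cite{GP}.

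The first quantitative description of bubbling is due to Ciraolo and Maggi \cite{CM}, who measured the deviation of the mean curvature in the uniform norm. Julin and Niinikoski \cite{JN} treated $L^{N-1}$-deviations, and Poggesi \cite{Pog} reached a one-sided $L^1$-deviation. The purpose of this paper is to give a simpler proof of Poggesi's theorem.

Throughout, $\Om\subset\RR^N$, $N\ge2$, is a nonempty bounded open set of class $C^2$, not necessarily connected. We write $|\Om|$ for its volume, $|\pa\Om|$ for its perimeter, and $H$ for the average of the principal curvatures of $\pa\Om$, so that $H=1$ for the unit ball $B_1$. Balls are open. We set
\begin{equation}\label{eq:def}
R:=\frac{N|\Om|}{|\pa\Om|},\qquad H_0:=\frac1R,\qquad
\cM:=\max_{\pa\Om}H^-,\qquad \de:=\int_{\pa\Om}(H_0-H)^+\,dS_x ,
\end{equation}
where $t^\pm:=\max\{\pm t,0\}$.

\begin{thm}\label{thm:main}
Assume that $R\ge1$. Then there are a radius $\rho\in(0,R]$ and $m\ge1$ disjoint balls $B_\rho(z_1),\dots,B_\rho(z_m)$ contained in $\Om$ whose union $\cF$ satisfies
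\begin{align}
R-\rho&\le C\,\de^{\frac1{2N}},\label{eq:radius}\\
|\Om\Delta\cF|&\le C\,\de^{\frac1{2N}},\label{eq:volume}\\
\max_{x\in\overline\Om\setminus\cF}\dist(x,\pa\Om)&\le C\,\de^{\frac1{2N}},\label{eq:depth}\\
\bigl||\pa\Om|-|\pa\cF|\bigr|&\le C\,\de^{\frac1{2N}}.\label{eq:perimeter}
\end{align}
In particular, $m\le|\Om|/(|B_1|\rho^N)$. The constant $C$ is explicit and depends only on $N$ and on upper bounds for $|\Om|$ and $\cM$.
\end{thm}

Since $\pa\cF\subset\overline\Om\setminus\cF$ and $\frac1{2N}>\frac1{2N+7}$, this contains the main result of \cite{Pog}, which reads as follows.

\begin{cor}[{\cite[Theorem 1.1]{Pog}}]\label{cor:pog}
Assume that $R\ge1$, and set $\al:=\frac2{2N+7}$. Then there are $m$ disjoint balls $B_{\rho_i}(z_i)\subset\Om$ whose union $\cF$ satisfies
\begin{gather*}
\max_{i}|\rho_i-R|\le C\,\de^{\frac\al4},\qquad
\max_{x\in\pa\cF}\dist(x,\pa\Om)\le C\,\de^{\frac\al2},\\
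|\Om\Delta\cF|\le C\,\de^{\frac{\al}{\max\{4,N\}}},\qquad
\bigl||\pa\Om|-|\pa\cF|\bigr|\le C\,\de^{\frac{\al}{\max\{4,N\}}},\qquad
m\le\frac{|\Om|}{|B_1|\,|R-C'\de^{\frac\al4}|^N}.
\end{gather*}
The constants $C$ and $C'$ are explicit and depend only on $N$ and on upper bounds for $\diam\Om$ and $\cM$.
\end{cor}

The proof in \cite{Pog} studies the torsion function of $\Om$. It combines an integral identity of Reilly type \cite{Re,MP} with a global gradient bound and interior Hessian estimates, in order to show that suitable sublevel sets have convex, almost round components. The radii are then identified through the Pohozaev identity and a further integral identity. We need none of these tools. The only results we quote are the area formula and the isoperimetric inequality.

Our argument runs as follows, for $R=1$. Let $d$ be the distance to the complement of $\Om$, and let $K$ be the set where $d\ge1-\ve$, with $\ve=\de^{1/(2N)}$. One volume comparison along the inner normals shows that the $\ve$-neighbourhood of $K$ has volume $O(\ve^N)$, and that
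\begin{equation}\label{eq:idea}
d+\dist(\cdot,K)\le1+O(\ve)
\end{equation}
away from $\pa\Om$. The first fact splits $K$ into clusters of size $O(\ve)$. The second, evaluated at the midpoint between the two closest clusters, shows that the clusters are at least $2-O(\ve)$ apart. We place one ball at each cluster, and the estimates follow from \eqref{eq:idea}.

The closest earlier argument is that of Julin and Niinikoski \cite{JN}, which quantifies the proof of the Heintze--Karcher inequality \cite{HK} by Montiel and Ros \cite{MR}. The idea of locating the centres as clusters of points far from $\pa\Om$ is theirs, and so is the use of Pythagoras' theorem between two such points. Lemma~\ref{lem:three} below is a one-sided $L^1$ counterpart of \cite[Proposition 3.3]{JN}; its first estimate is also a variant of \cite[Lemma 2.3]{Pog}. In \cite{JN} the clusters are separated by comparing volumes of unions of balls, and the final exponent is $(N+1)^{-3}$. (The stronger deviation used there also forces all of $\pa\Om$ to lie near the spheres.) What we add is the comparison with a single model measure in Lemma~\ref{lem:comparison}, and the separation of the clusters by the pointwise inequality \eqref{eq:idea}, which loses nothing in the exponent. Testing a distance function at the midpoint of a closest pair is a familiar device in the theory of sets of positive reach \cite{Fe}. For rigidity theorems proved along the Montiel--Ros lines in nonsmooth settings, see \cite{DM,HS}. We do not claim that the exponent $1/(2N)$ is optimal.

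Section~\ref{sec:prelim} contains the volume comparison and its consequences. Theorem~\ref{thm:main} and Corollary~\ref{cor:pog} are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We set
$$
d(y):=\dist(y,\RR^N\setminus\Om),\qquad L:=\left(\frac{|\Om|}{|B_1|}\right)^{\frac1N}.
$$
The function $d$ is $1$-Lipschitz on $\RR^N$, equals $\dist(\cdot,\pa\Om)$ on $\overline\Om$, and satisfies $d\le L$. The isoperimetric inequality $|\pa\Om|\ge N|B_1|L^{N-1}$ can be written as
\begin{equation}\label{eq:iso}
R\le L .
\end{equation}

In the rest of this section we assume that $R=1$, that is, $|\pa\Om|=N|\Om|$. Let $\nu$ be the outer unit normal and $k_1,\dots,k_{N-1}$ the principal curvatures of $\pa\Om$. On $X:=\pa\Om\times(0,\infty)$ we consider the normal map and the relatively closed set on which it realizes the distance:
$$
\Phi(x,t):=x-t\,\nu(x),\qquad \cN:=\{(x,t)\in X:\ d(\Phi(x,t))=t\}.
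$$
Each point of $\Om$ has a nearest point on $\pa\Om$, so $\Phi(\cN)=\Om$. If $(x,t)\in\cN$, then the ball $B_t(\Phi(x,t))$ lies in $\Om$ and touches $\pa\Om$ at $x$. Consequently,
\begin{equation}\label{eq:ray}
t\le L,\qquad t\,k_i(x)\le1\ \text{ for all } i,\qquad (x,t')\in\cN\ \text{ for all } t'\in(0,t).
\end{equation}

We compare volumes in $\Om$ with the measure
$$
d\mu:=\bigl((1-t)^+\bigr)^{N-1}\,dS_x\,dt\qquad\text{on } X,
$$
which is the volume element in normal coordinates when $\Om$ is a unit ball. For a Borel set $S\subset\pa\Om$ of area $|S|$ and for $0<s\le1$,
\begin{equation}\label{eq:mu}
\mu\bigl(S\times(1-s,\infty)\bigr)=\frac{|S|}{N}\,s^N;\qquad\text{in particular, } \mu(X)=|\Om| .
\end{equation}

\begin{lem}\label{lem:comparison}
Let $R=1$ and $C_1:=\frac{N-1}{2}L^2(1+L+L\cM)^{N-2}$. For every Borel set $E\subset\cN$,
\begin{equation}\label{eq:comparison}
|\Phi(E)|\le\mu(E)+C_1\de .
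\end{equation}
\end{lem}

\begin{proof}
The map $\Phi$ is of class $C^1$, with Jacobian $J=\prod_i|1-tk_i|$, and the area formula gives $|\Phi(E)|\le\int_EJ\,dS_x\,dt$. Put $w:=(1-H)^+$, so that $1-tH\le(1-t)^++tw$. On $\cN$, by \eqref{eq:ray}, the arithmetic-geometric mean inequality and the mean value theorem,
\begin{equation}\label{eq:jacobian}
J\le(1-tH)^{N-1}\le\bigl((1-t)^++tw\bigr)^{N-1}\le\bigl((1-t)^+\bigr)^{N-1}+(N-1)(1+Lw)^{N-2}\,t\,w .
\end{equation}
Since $w\le1+\cM$, the integral of the last term over $\pa\Om\times(0,L)$ is at most $C_1\de$.
\end{proof}

In the next lemma the distance to the empty set is $+\infty$.

\begin{lem}\label{lem:three}
Let $R=1$. Then
\begin{align}
|\{0<d\le s\}|&\le N|\Om|\,s+C_1\de &&\text{for } s>0,\label{eq:shallow}\\
|\{d>1-s\}|&\le|\Om|\,s^N+C_1\de &&\text{for } 0<s\le1.\label{eq:deep}
\end{align}
Moreover, if $0<\ve<1$ and $K:=\{d\ge1-\ve\}$, then
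\begin{equation}\label{eq:bad}
\bigl|\{y\in\Om:\ d(y)+\dist(y,K)>1\}\bigr|\le 2C_1\de\,\ve^{-N}.
\end{equation}
\end{lem}

\begin{proof}
The first two estimates are \eqref{eq:comparison} for $E=\cN\cap\{t\le s\}$ and $E=\cN\cap\{t>1-s\}$.

For the third, we first take $E=\cN$ in \eqref{eq:comparison}. Since $|\Phi(\cN)|=|\Om|=\mu(X)$, we get $\mu(X\setminus\cN)\le C_1\de$. Let $S$ be the relatively open set of all $x\in\pa\Om$ with $(x,1-\ve)\notin\cN$. By \eqref{eq:ray}, the set $S\times(1-\ve,\infty)$ does not meet $\cN$, so \eqref{eq:mu} gives $|S|/N\le C_1\de\,\ve^{-N}$. Now let
$$
E:=\{(x,t)\in\cN:\ x\in S\ \text{ or }\ t>1\}.
$$
Then $\mu(E)\le|S|/N$, and hence $|\Phi(E)|\le2C_1\de\,\ve^{-N}$ by \eqref{eq:comparison}.

A point $y\in\Om\setminus\Phi(E)$ has the form $\Phi(x,t)$ with $x\notin S$ and $t=d(y)\le1$. If $t\ge1-\ve$, then $y\in K$. Otherwise $y$ is at distance $1-\ve-t$ from the point $\Phi(x,1-\ve)\in K$. In both cases $d(y)+\dist(y,K)\le1$.
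\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We begin with two reductions.

\begin{rem}\label{rem:reductions}
\begin{enumerate}[(i)]
\item It suffices to prove Theorem~\ref{thm:main} for $R=1$. Indeed, the set $\Om/R$ has reference radius $1$, volume at most $|\Om|$, and deviation $R^{2-N}\de\le\de$. By \eqref{eq:iso}, its mean curvature is at least $-L\cM$, and scaling back multiplies the left-hand sides of \eqref{eq:radius}--\eqref{eq:perimeter} by at most $L^N$.
\item If $\cF$ is a single ball of radius $\rho\le R$ contained in $\Om$, then these left-hand sides are bounded in terms of $N$ and $L$, because $1\le R\le L$ and $|\pa\Om|\le N|\Om|$. Hence the theorem is trivial when $\de$ is bounded below by a positive constant depending on the data.
\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R=1$. If $\de>0$ we put $\ve:=\de^{1/(2N)}$, and if $\de=0$ we let $\ve$ be any small positive number. In both cases $\de\le\ve^{2N}$. We set
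$$
a:=3\ve\left(1+\Bigl(\frac{2C_1}{|B_1|}\Bigr)^{\frac1N}\right),\qquad r:=1-\ve,\qquad K:=\{d\ge r\},\qquad g:=\dist(\cdot,K).
$$
By Remark~\ref{rem:reductions}\,(ii) we may assume that $a\le1/4$. These choices give
\begin{equation}\label{eq:a}
r\ge1-\frac a3\qquad\text{and}\qquad C_1\de\le 2C_1\de\,\ve^{-N}<|B_{a/3}| .
\end{equation}

\medskip
{\bf Step 1.} We show that the compact set $K$ is nonempty and that
\begin{equation}\label{eq:key}
d(y)+g(y)\le r+a\qquad\text{whenever } d(y)\ge a .
\end{equation}
By \eqref{eq:bad} and \eqref{eq:a}, the subset of $\Om$ where $d+g>1$ has measure less than $|B_{a/3}|$. Since $|\Om|\ge|B_1|$ by \eqref{eq:iso}, this subset is not all of $\Om$, and so $K\ne\emptyset$. If $d(y)\ge a$, then the ball $B_{a/3}(y)$ lies in $\Om$ and thus contains a point where $d+g\le1$. As $d+g$ is $2$-Lipschitz, $d(y)+g(y)\le1+2a/3\le r+a$.

\medskip
{\bf Step 2.} Every connected component of the bounded open set $\{g<2a\}$ contains a ball of radius $2a$ centred in $K$. So there are finitely many components $U_1,\dots,U_m$, and we can choose points $z_i\in K\cap U_i$. We show that
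\begin{equation}\label{eq:cluster}
U_i\subset B_{C_2a}(z_i),\qquad\text{where } C_2:=2(4L)^N+2 .
\end{equation}
Given $y\in U_i$, let $k$ be the integer part of $|y-z_i|/(2a)$. Since $U_i$ is connected, it contains points $y_0,\dots,y_k$ with $|y_j-z_i|=2ja$. The balls $B_a(y_j)$ are disjoint, and on each of them $d\ge r-g>r-3a\ge1-4a$. Therefore \eqref{eq:deep} and \eqref{eq:a} give
$$
(k+1)|B_a|\le|\Om|(4a)^N+C_1\de\le\bigl((4L)^N+1\bigr)|B_a| .
$$
Hence $|y-z_i|<2(k+1)a\le C_2a$.

\medskip
{\bf Step 3.} Set $\rho:=r-2a$, so that $1/4\le1-3a\le\rho<1$. The balls $B_\rho(z_i)$ lie in $\Om$ because $d(z_i)\ge r$. We show that they are disjoint.

Let $m\ge2$. The sets $K\cap U_i$ are compact, since they form a finite partition of $K$ into relatively open sets. So we can choose $z,z'\in K$, lying in different components, whose distance $2p:=|z-z'|$ is as small as possible. The balls $B_{2a}(z)$ and $B_{2a}(z')$ lie in different components, hence $p\ge2a$. It is enough to prove that $p\ge\rho$. Suppose that $p<\rho$, and put
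$$
y:=\frac{z+z'}2,\qquad q:=\sqrt{r^2-p^2}\ge r-p>2a .
$$
A point of $K\cap B_p(y)$ would be at distance less than $2p$ from both $z$ and $z'$. By minimality it would lie in the component of $z$ and in that of $z'$, which is impossible. Thus $g(y)\ge p$. Moreover, every $x\notin\Om$ satisfies
$$
|x-y|^2=\frac{|x-z|^2+|x-z'|^2}{2}-p^2\ge r^2-p^2,
$$
and thus $d(y)\ge q$. Now \eqref{eq:key} yields $p+q\le r+a$. On the other hand,
$$
r=\sqrt{p^2+q^2}<\max\{p,q\}+\tfrac12\min\{p,q\}\le p+q-a ,
$$
because $\min\{p,q\}\ge2a$. This is a contradiction.

\medskip
{\bf Step 4.} Let $\cF:=\bigcup_{i=1}^mB_\rho(z_i)$ and $y\in\overline\Om\setminus\cF$. A point of $K$ nearest to $y$ lies in some $U_i$, so \eqref{eq:cluster} gives
$$
g(y)\ge|y-z_i|-C_2a\ge r-(C_2+2)a .
$$
By \eqref{eq:key}, either $d(y)<a$ or $d(y)\le r+a-g(y)$. In both cases,
\begin{equation}\label{eq:final}
d\le(C_2+3)\,a\qquad\text{on }\overline\Om\setminus\cF .
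\end{equation}
Then \eqref{eq:shallow} gives
$$
|\Om\Delta\cF|=|\Om\setminus\cF|\le N|\Om|(C_2+3)\,a+C_1\de .
$$
Finally, $|\pa\Om|=N|\Om|$ and $|\pa\cF|=N|\cF|/\rho$, so that
$$
\bigl||\pa\Om|-|\pa\cF|\bigr|\le N|\Om\setminus\cF|+N|\cF|\,\frac{1-\rho}{\rho}\le N|\Om\setminus\cF|+12N|\Om|\,a .
$$
If $\de>0$, then $a$ is a constant times $\de^{1/(2N)}$ and $\de\le a$. Together with $1-\rho\le3a$, the last three displays prove \eqref{eq:radius}--\eqref{eq:perimeter}. The bound on $m$ is the inequality $|\cF|\le|\Om|$.

If $\de=0$, we let $\ve\to0$. Since $m\le(4L)^N$, along a sequence $m$ is constant and the centres converge. The limit balls are disjoint unit balls contained in $\Om$. For $y\in\Om$ and small $\ve$, \eqref{eq:final} shows that $B_{d(y)/2}(y)$ lies in $\cF$, hence in one of the balls $B_\rho(z_i)$. So $y$ belongs to one of the limit balls. Their union is therefore $\Om$, and the theorem holds with $\rho=1$.
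\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pog}]
We have $|\Om|\le|B_1|(\diam\Om)^N$ and $\de\le(1+\cM)|\pa\Om|\le N(1+\cM)|\Om|$. Thus $\de\le\bar\de$ for some $\bar\de>0$ depending only on the data. Since $1/(2N)$ exceeds all the exponents in the corollary, the balls of Theorem~\ref{thm:main} satisfy its first four estimates.

For the last one, let $C':=\frac12\bar\de^{-\al/4}$, so that $0<R-C'\de^{\al/4}\le R$, and let $C$ be the constant in \eqref{eq:radius}. If $C\de^{1/(2N)}\le C'\de^{\al/4}$, then $\rho\ge R-C'\de^{\al/4}$, and the bound on $m$ follows from the one in Theorem~\ref{thm:main}. Otherwise $\de$ is bounded below by a positive constant depending on the data, and we keep only one of the balls. The first four estimates remain true by Remark~\ref{rem:reductions}\,(ii), and $m=1\le|\Om|/(|B_1|R^N)$ by \eqref{eq:iso}.
\end{proof}

\begin{rem}
\begin{enumerate}[(i)]
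\item The bound $\cM$ was used in the proof of Theorem~\ref{thm:main} only to integrate the last term of \eqref{eq:jacobian}. So for $N=2$ the constant in that theorem does not depend on $\cM$. The same is true for every $N$ if $\de$ is replaced by $\de+\int_{\pa\Om}\bigl((H_0-H)^+\bigr)^{N-1}dS_x$.
\item Since our balls have a common radius, one dilation produces disjoint balls of radius exactly $R$, as in \cite[Theorem 1.4]{Pog}. If $\rho\ge R/2$, let $\widehat\cF$ be the image of $\cF$ under the dilation with centre $z_1$ and ratio $R/\rho$. Each point of $\overline\cF$ moves by at most $2(R-\rho)\diam\Om$, and $m\le(2L)^N$. Hence $|\Om\Delta\widehat\cF|$, $\max_{\pa\widehat\cF}\dist(\cdot,\pa\Om)$ and $\bigl||\pa\Om|-|\pa\widehat\cF|\bigr|$ are at most $C\de^{1/(2N)}$, where $C$ now also depends on $\diam\Om$. If $\rho<R/2$, then $\de$ is bounded below by \eqref{eq:radius}, and $\widehat\cF=B_R(z_1)$ satisfies the same estimates.
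\end{enumerate}
\end{rem}

\begin{thebibliography}{99}

\bibitem{Al} A.~D. Alexandrov, \emph{Uniqueness theorems for surfaces in the large. V}, Vestnik Leningrad. Univ. \textbf{13} (1958), 5--8.

\bibitem{CM} G. Ciraolo and F. Maggi, \emph{On the shape of compact hypersurfaces with almost-constant mean curvature}, Comm. Pure Appl. Math. \textbf{70} (2017), 665--716.

\bibitem{CV} G. Ciraolo and L. Vezzoni, \emph{A sharp quantitative version of Alexandrov's theorem via the method of moving planes}, J. Eur. Math. Soc. \textbf{20} (2018), 261--299.

\bibitem{DM} M.~G. Delgadino and F. Maggi, \emph{Alexandrov's theorem revisited}, Anal. PDE \textbf{12} (2019), 1613--1642.

\bibitem{Fe} H. Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. \textbf{93} (1959), 418--491.

\bibitem{FZ} A. Figalli and Y.~R.-Y. Zhang, \emph{Sharp stability of Alexandrov's theorem for $C^1$ domains in the small-excess regime}, preprint (2026), arXiv:2606.13335.

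\bibitem{GP} J. Gon\c{c}alves da Silva and G. Poggesi, \emph{Optimal quantitative stability for the anisotropic Alexandrov soap bubble theorem and Heintze-Karcher inequality}, preprint (2026), arXiv:2610.39365.

\bibitem{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 451--470.

\bibitem{HS} D. Hug and M. Santilli, \emph{Curvature measures and soap bubbles beyond convexity}, Adv. Math. \textbf{411} (2022), 108802.

\bibitem{JN} V. Julin and J. Niinikoski, \emph{Quantitative Alexandrov theorem and asymptotic behavior of the volume preserving mean curvature flow}, Anal. PDE \textbf{16} (2023), 679--710; arXiv:2005.13800.

\bibitem{MP} R. Magnanini and G. Poggesi, \emph{On the stability for Alexandrov's Soap Bubble theorem}, J. Anal. Math. \textbf{139} (2019), 179--205.

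\bibitem{MR} S. Montiel and A. Ros, \emph{Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures}, in: Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. \textbf{52}, Longman, Harlow, 1991, 279--296.

\bibitem{Pog} G. Poggesi, \emph{Bubbling and quantitative stability for Alexandrov's Soap Bubble Theorem with $L^1$-type deviations}, J. Math. Pures Appl. \textbf{204} (2025), 103784; arXiv:2405.06376.

\bibitem{Re} R.~C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\end{thebibliography}

\end{document}
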